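\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amssymb,stmaryrd,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PMod}{\text{-}\mathrm{PMod}}
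\newcommand{\Alg}{\mathop{\mathit{Alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\defined}{\mathord{\downarrow}}
\newcommand{\intpn}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\repn}[1]{\langle #1\rangle}
\newcommand{\seq}[1]{\vdash_{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Colim}{Colim}

\title[Sharp forms of Birkhoff's variety theorem]{Sharp forms of Birkhoff's variety theorem for relative algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birkhoff's variety theorem, relative algebraic theory, partial Horn theory, filtered colimit elimination, pure quotient, Mittag-Leffler condition}
\subjclass{18C10, 18C35, 03C05, 08C15}

\begin{document}

\begin{abstract}
Birkhoff's theorem for algebras relative to a locally finitely presentable category requires closure under products, closed subobjects, retracts of underlying objects, and filtered colimits.
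We determine exactly when the last requirement is superfluous.
It can be deleted if and only if every chain $A_0\to A_1\to\cdots$ of finitely presentable objects with nontrivial colimit admits, for some $n$, a morphism $A_{n+1}\to A_n$ under $A_0$.
If retracts are replaced by local retracts, the criterion is the same without the words ``under $A_0$.''
The latter criterion is strictly weaker than the previously known sufficient condition: for commutative algebras over a field, it holds precisely when the field is algebraically closed.
When filtered colimits cannot be deleted, we find exactly which lengths of chains have to accompany local retracts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff \cite{Bir35} proved that a class of single-sorted algebras can be axiomatized by equations exactly when it is closed under products, subalgebras, and homomorphic images.
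With infinitely many sorts this is false, and Ad\'amek, Rosick\'y, and Vitale \cite{ARV12} repaired it by adding closure under directed unions.
Kawase \cite{Kaw23} extended the theorem to an arbitrary locally finitely presentable base, given as the category $\bS\PMod$ of models of a partial Horn theory $\bS$.
The role of equational theories is then taken by \emph{$\bS$-relative algebraic theories}, which present the finitary monads on $\bS\PMod$.

\begin{theorem}[\cite{Kaw23}]\label{thm:intro_known}
Let $\bS$ be a finitary partial Horn theory, let $(\Omega,E)$ be an $\bS$-relative algebraic theory, and let $U\colon\Alg(\Omega,E)\to\bS\PMod$ be the forgetful functor.
A replete full subcategory of $\Alg(\Omega,E)$ is definable by $\bS$-relative judgments if and only if it is closed under products, closed subobjects, $U$-retracts, and filtered colimits.
\end{theorem}

The fourth condition has no counterpart in Birkhoff's theorem, and one would like to know for which $\bS$ it is needed.
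The closest earlier work is \cite{Kaw25}, where its removal is named \emph{filtered colimit elimination}.
Say that a category satisfies the \emph{ascending chain condition} (ACC) if every chain $X_0\to X_1\to\cdots$ of arbitrary objects admits morphisms $X_{n+1}\to X_n$ for all large $n$.
By \cite[Theorem 1.1]{Kaw25}, if $\bS\PMod$ satisfies ACC, then filtered colimits can be eliminated, provided that $U$-retracts are replaced by the more general \emph{$U$-local retracts}.
That paper also shows that this replacement cannot always be avoided, and proves a weak converse: under an additional hypothesis, elimination implies ACC for finitely presentable objects.
An infinitary version appears in \cite[Theorem 5.10]{Kaw24}, and a related result for strongly connected bases of enrichment in \cite[Proposition 6.11]{RT23}.

Our aim is to give necessary and sufficient conditions, both with local retracts and with the retracts of Theorem~\ref{thm:intro_known}.
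Call a model \emph{trivial} if it is a closed subobject of the terminal model.

\begin{theorem}\label{thm:intro_main}
Let $\bS$ be a finitary partial Horn theory.
\begin{enumerate}
\item\label{main:local}
Closure under products, closed subobjects, and $U$-local retracts characterizes the definable subcategories of every $\Alg(\Omega,E)$ if and only if every chain $A_0\to A_1\to\cdots$ of finitely presentable $\bS$-models with nontrivial colimit admits a morphism $A_{n+1}\to A_n$ for some $n$.
\item\label{main:split}
Closure under products, closed subobjects, and $U$-retracts characterizes the definable subcategories of every $\Alg(\Omega,E)$ if and only if every such chain admits, for some $n$, a morphism $A_{n+1}\to A_n$ that commutes with the morphisms from $A_0$.
\end{enumerate}
\end{theorem}

The condition in \ref{main:local} is strictly weaker than ACC.
For instance, commutative $\mathbb{C}$-algebras violate ACC but satisfy it by the Nullstellensatz.
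The condition in \ref{main:split} holds for Boolean algebras, fails for posets, and holds for modules exactly over pure semisimple rings.

Section~\ref{sec:prelim} collects the facts on partial Horn logic that we use.
We allow arities below any regular cardinal $\lambda$.

In Section~\ref{sec:hsp}, we show that the subcategories closed under products, closed subobjects, and $U$-local retracts are those defined by \emph{guarded judgments} (Theorem~\ref{thm:hsp}).
Abstract theorems of this kind, in which an axiom is a quotient of a suitable object, are due to Banaschewski and Herrlich \cite{BH76} and to Milius and Urbat \cite{MU19}.
What we need is the explicit shape of the axioms.
It extends the many-sorted equations with infinitely many quantified variables mentioned in \cite{ARV12}.

In Section~\ref{sec:local}, we obtain an exact criterion for elimination for each individual theory morphism and each $\lambda$ (Theorem~\ref{thm:elimination}), and deduce Theorem~\ref{thm:intro_main}\ref{main:local}.
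In the finitary case we also determine the lengths of chains under whose colimits closure has to be assumed (Theorem~\ref{thm:critical}).
In particular, $\omega$-chains suffice whenever the signature of $\bS$ is countable.

In Section~\ref{sec:split}, we prove Theorem~\ref{thm:intro_main}\ref{main:split}.
The link between its two sides is the strict Mittag-Leffler property, which we borrow from module theory \cite{RG71}.
The characterization by this property holds for every $\lambda$, whereas we reduce it to a chain condition only for $\lambda=\aleph_0$.

\section{Preliminaries}\label{sec:prelim}

We fix an infinite regular cardinal $\lambda$; the \emph{finitary case} is $\lambda=\aleph_0$.
A \emph{tuple} is a possibly empty family with fewer than $\lambda$ entries.
A \emph{$\mu$-chain} is a diagram indexed by the ordinal $\mu$.
Products include the empty product.
For locally presentable categories we refer to \cite{AR94}.

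\subsection{Partial Horn theories}

Partial Horn logic was introduced in \cite{PV07}, and its $\lambda$-ary version is developed in \cite{Kaw24}.

\begin{definition}
Let $\Sigma$ be an $S$-sorted signature of function symbols and relation symbols, whose arities are tuples of sorts.
\begin{enumerate}
\item
A \emph{Horn formula} $\vec x.\phi$ is a conjunction of fewer than $\lambda$ atomic formulas $R(\vec\tau)$ or $\tau=\tau'$, whose variables are among the tuple $\vec x$ of distinct variables.
We write $\top$ for the empty conjunction and $\tau\defined$ for $\tau=\tau$.
A \emph{partial Horn theory} is a set of sequents $\phi\seq{\vec x}\psi$ between Horn formulas.
\item
A \emph{partial structure} $M$ interprets sorts by possibly empty sets, function symbols by partial maps, and relation symbols by subsets.
An atomic formula holds at a tuple if all its terms are defined there and their values are related, respectively equal.
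We denote by $\intpn{\vec x.\phi}{M}$, or $\intpn{\phi}{M}$, the set of tuples at which $\phi$ holds.
The sequent $\phi\seq{\vec x}\psi$ is \emph{valid} in $M$ if $\intpn{\phi}{M}\subseteq\intpn{\psi}{M}$.
\item
A \emph{homomorphism} is a family of total maps preserving atomic formulas.
The models of a theory $\bT$ and their homomorphisms form the category $\bT\PMod$.
\item
A \emph{closed submodel} $N$ of a model $M$ is an $S$-sorted subset closed under the partial operations of $M$, with the restricted operations and relations.
A \emph{closed subobject} of $M$ is a model isomorphic to such an $N$.
\end{enumerate}
\end{definition}

A Horn formula holds at a tuple of a closed submodel $N\subseteq M$ if and only if it holds at that tuple in $M$.
The closed submodel generated by a subset consists of the values of terms at tuples from the subset.

A \emph{theory morphism} $\rho\colon(S,\Sigma,\bS)\to(S',\Sigma',\bT)$ sends sorts to sorts and symbols to symbols, compatibly with arities, so that the translation $\phi^\rho\seq{\vec x^\rho}\psi^\rho$ of every axiom of $\bS$ is valid in all $\bT$-models.
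It induces a reduct functor $U^\rho\colon\bT\PMod\to\bS\PMod$ with $\intpn{\phi}{U^\rho M}=\intpn{\phi^\rho}{M}$.

\begin{theorem}[\cite{PV07,Kaw23,Kaw24}]\label{thm:facts}
Let $\bT$ be a partial Horn theory.
\begin{enumerate}
\item
$\bT\PMod$ is locally $\lambda$-presentable.
Each functor $\intpn{\vec x.\phi}{\bullet}\colon\bT\PMod\to\Set$ preserves products and $\lambda$-filtered colimits.
\item
This functor is represented by a model $\repn{\vec x.\phi}$ with a universal tuple $[\vec x]$, and every element of $\repn{\vec x.\phi}$ is the value of a term at $[\vec x]$.
\item
Up to isomorphism, the models $\repn{\vec x.\phi}$ are exactly the $\lambda$-presentable ones.
\item
For every theory morphism $\rho$, the functor $U^\rho$ preserves $\lambda$-filtered colimits and has a left adjoint.
\end{enumerate}
\end{theorem}

We often use the following consequence of (i).
Every tuple of a $\lambda$-filtered colimit comes from some stage, and if the image of a tuple satisfies a Horn formula in the colimit, then it already does so at some later stage.

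\subsection{Relative judgments and closure properties}

\begin{notation}
For a theory morphism $\rho\colon(S,\Sigma,\bS)\to(S',\Sigma',\bT)$, we put $\A:=\bS\PMod$, $\B:=\bT\PMod$, and $U:=U^\rho$, and we write $F$ for the left adjoint of $U$.
We denote by $\A_\lambda$ the set of all $\bS$-models of the form $\repn{\vec x.\phi}$, and identify each $\lambda$-presentable object of $\A$ with an isomorphic member of $\A_\lambda$.
\end{notation}

\begin{definition}[\cite{Kaw23}]\quad
\begin{enumerate}
\item
A \emph{$\rho$-relative judgment}, or simply a \emph{judgment}, is a sequent $\phi^\rho\seq{\vec x^\rho}\psi$, where $\vec x.\phi$ is over $\Sigma$ and $\vec x^\rho.\psi$ is over $\Sigma'$.
A full subcategory of $\B$ is \emph{definable} if it consists of all models of some set of judgments.
\item
An \emph{$\bS$-relative algebraic theory} $(\Omega,E)$ consists of a set $\Omega$ of operators, each having a Horn formula $\ar(\omega)$ over $\Sigma$ as its arity and a sort as its type, and a set $E$ of sequents over $\Sigma+\Omega$ with premises over $\Sigma$.
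An \emph{$(\Omega,E)$-algebra} is an $\bS$-model $A$ with a map $\intpn{\ar(\omega)}{A}\to A_s$ for each $\omega\in\Omega$ of type $s$, such that $E$ is valid.
\end{enumerate}
\end{definition}

The category $\Alg(\Omega,E)$ of such algebras is $\bT\PMod$, where $\bT$ consists of $\bS$, $E$, and the sequents stating that $\omega(\vec x)\defined$ is equivalent to $\ar(\omega)$.
Whenever we speak of $\Alg(\Omega,E)$, we take $\rho$ to be the inclusion $\bS\to\bT$.
The $\rho$-relative judgments are then called \emph{$\bS$-relative judgments}.

\begin{definition}\quad
\begin{enumerate}
\item
A morphism $p\colon X\to Y$ in $\A$ is a \emph{local retraction} if every morphism from a $\lambda$-presentable object to $Y$ factors through $p$.
These are the $\lambda$-pure quotients of \cite{AR04}.
\item
Let $q\colon N\to M$ be a morphism in $\B$.
We call $M$ a \emph{$U$-retract} of $N$ if $Uq$ is a split epimorphism, and a \emph{$U$-local retract} of $N$ if $Uq$ is a local retraction.
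\item
For a class $\K\subseteq\B$, we denote by $\mathbf{P}(\K)$, $\mathbf{S}(\K)$, and $\mathbf{H}(\K)$ the classes of products, closed subobjects, and $U$-local retracts of members of $\K$.
\item
A replete full subcategory of $\B$ closed under products and closed subobjects is an \emph{RSP class} if it is also closed under $U$-retracts, and an \emph{HSP class} if it is also closed under $U$-local retracts.
\end{enumerate}
\end{definition}

Every HSP class is an RSP class.
The general form of Theorem~\ref{thm:intro_known} reads as follows.

\begin{theorem}[{\cite[Section 4.3]{Kaw23}, \cite[Theorem 3.24]{Kaw24}}]\label{thm:known}
A replete full subcategory of $\B$ is definable if and only if it is an RSP class closed under $\lambda$-filtered colimits.
\end{theorem}

\section{An HSP theorem without filtered colimits}\label{sec:hsp}

In this section we fix a theory morphism $\rho$ and describe the HSP classes syntactically.

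\subsection{Implications}

It is convenient to allow an arbitrary $\bS$-model as the premise of a judgment.

\begin{definition}
An \emph{implication} is a triple $(X,\vec a,\psi)$, where $X\in\A$, $\vec a$ is a tuple of $X$, and $\vec x^\rho.\psi$ is a Horn formula over $\Sigma'$, with $\vec x$ of the same sorts as $\vec a$.
It is \emph{valid} in $M\in\B$ if $f\vec a\in\intpn{\psi}{M}$ for every $f\colon X\to UM$.
It is valid in a class if it is valid in every member.
\end{definition}

\begin{lemma}\label{lem:implication}\quad
\begin{enumerate}
\item\label{imp:rsp}
The models of an implication $(X,\vec a,\psi)$ form an RSP class.
\item\label{imp:hsp}
If $X$ is a coproduct of $\lambda$-presentable objects, they form an HSP class.
\item\label{imp:judg}
Every judgment is equivalent to an implication with $\lambda$-presentable premise, and conversely.
\end{enumerate}
\end{lemma}
\begin{proof}
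A Horn formula holds at a tuple of a product if and only if it holds in each factor, and it has the same truth value in a closed submodel as in the ambient model.
This gives closure under products and closed subobjects.
Let $q\colon N\to M$ be a morphism, and let the implication be valid in $N$.
If $f\colon X\to UM$ has the form $Uq\circ g$, then $f\vec a=q(g\vec a)$ satisfies $\psi$.
Such a $g$ exists if $Uq$ is split.
It also exists if $Uq$ is a local retraction and $X$ is as in \ref{imp:hsp}, since we can lift each summand.

For \ref{imp:judg}, the judgment $\phi^\rho\seq{\vec x^\rho}\psi$ is equivalent to $(\repn{\vec x.\phi},[\vec x],\psi)$.
Conversely, let $X=\repn{\vec y.\theta}$, and write $\vec a$ as the value of a tuple $\vec\tau$ of terms at $[\vec y]$.
Then $(X,\vec a,\psi)$ is equivalent to $\theta^\rho\seq{\vec y^\rho}\psi(\vec\tau^\rho/\vec x^\rho)$.
\end{proof}

The next lemma is Birkhoff's construction of relatively free algebras, adapted to our setting.

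\begin{lemma}\label{lem:free}
Let $\K\subseteq\B$ be a class, let $M\in\B$, and let $p\colon X\to UM$ be a morphism in $\A$.
Suppose that $p\vec a\in\intpn{\psi}{M}$ for every implication $(X,\vec a,\psi)$ valid in $\K$.
Then there are $N\in\mathbf{SP}(\K)$, $e\colon X\to UN$, and $q\colon N\to M$ such that $Uq\circ e=p$.
\end{lemma}
\begin{proof}
The implications with premise $X$ form a set.
For each such implication $t=(X,\vec a,\psi)$ that is not valid in $\K$, choose $K_t\in\K$ and $f_t\colon X\to UK_t$ with $f_t\vec a\notin\intpn{\psi}{K_t}$.
Put $K:=\prod_tK_t$, and let $f\colon X\to UK$ have components $f_t$.
If $f\vec a\in\intpn{\psi}{K}$, then $(X,\vec a,\psi)$ is none of the chosen $t$, so it is valid in $\K$.
Hence, for all $\vec a$ and $\psi$,
\begin{equation}\label{eq:transfer}
f\vec a\in\intpn{\psi}{K}\quad\Longrightarrow\quad p\vec a\in\intpn{\psi}{M}.
\end{equation}

Let $N$ be the closed submodel of $K$ generated by the elements $f(a)$.
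Since $N$ is closed, $f$ corestricts to a homomorphism $e\colon X\to UN$.
By regularity of $\lambda$, every tuple of $N$ is the value $\vec\tau(f\vec a)$ of a tuple of terms over $\Sigma'$ at the image of a single tuple $\vec a$ of $X$.
Define
\[
q(\tau(f\vec a)):=\tau(p\vec a).
\]
Applying \eqref{eq:transfer} to the formulas $\tau\defined$ and $\tau=\tau'$ shows that the right-hand side is defined and does not depend on the chosen expression.
Applying it to $g(\vec\tau)=\tau'$ and $R(\vec\tau)$, for $g,R\in\Sigma'$, shows that $q$ is a homomorphism.
Taking $\tau$ to be a variable gives $Uq\circ e=p$.
\end{proof}

\subsection{Guarded judgments}

\begin{definition}\quad
\begin{enumerate}
\item
The \emph{support} of $M\in\B$ is
\[
\supp M:=\{A\in\A_\lambda\mid\text{there is a morphism }A\to UM\}.
\]
\item
A \emph{guarded judgment} $(\Gamma\mid\sigma)$ consists of a subset $\Gamma\subseteq\A_\lambda$, of any size, and a judgment $\sigma$.
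It is \emph{valid} in $M$ if $\Gamma\not\subseteq\supp M$ or $\sigma$ is valid in $M$.
\end{enumerate}
\end{definition}

Thus the guard $\Gamma$ is a conjunction of sentences $\exists\vec y\,\theta$, with $\theta$ a Horn formula over $\Sigma$.
The guarded judgments form a set.
A morphism $M\to N$ gives $\supp M\subseteq\supp N$, and the support of a $\lambda$-filtered colimit is the union of the supports of its stages.

\begin{theorem}\label{thm:hsp}
For every class $\K\subseteq\B$ and every $M\in\B$, the following are equivalent:
\begin{enumerate}
\item $M\in\mathbf{HSP}(\K)$.
\item Every guarded judgment valid in $\K$ is valid in $M$.
\end{enumerate}
Consequently, the HSP classes are exactly the classes of models of sets of guarded judgments.
\end{theorem}
\begin{proof}
{[(i)$\implies$(ii)]}
If $\sigma$ is $\phi^\rho\seq{\vec x^\rho}\psi$, then $(\Gamma\mid\sigma)$ is equivalent to the implication
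\[
\Bigl(\repn{\vec x.\phi}+\coprod_{A\in\Gamma}A,\ [\vec x],\ \psi\Bigr).
\]
Its models form an HSP class by Lemma~\ref{lem:implication}\ref{imp:hsp}.

{[(ii)$\implies$(i)]}
Let $(p_j\colon A_j\to UM)_{j\in J}$ be the family of all morphisms from members of $\A_\lambda$ to $UM$.
Put $X:=\coprod_{j\in J}A_j$.
The induced morphism $p\colon X\to UM$ is a local retraction.
We check the hypothesis of Lemma~\ref{lem:free} for $p$.

Let $(X,\vec a,\psi)$ be valid in $\K$.
The object $X$ is the $\lambda$-filtered colimit of its subcoproducts with fewer than $\lambda$ summands.
So $\vec a=\iota\vec b$ for such a subcoproduct $\iota\colon Y\to X$ and a tuple $\vec b$ of $Y$.
As $Y$ is $\lambda$-presentable, $(Y,\vec b,\psi)$ is equivalent to a judgment $\sigma$.
Suppose that $K\in\K$ and $\supp M\subseteq\supp K$.
Then each $A_j$ maps to $UK$, so every morphism $Y\to UK$ extends along $\iota$, and hence $\sigma$ is valid in $K$.
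This shows that $(\supp M\mid\sigma)$ is valid in $\K$.
By (ii), $\sigma$ is valid in $M$, and therefore $p\vec a=p\iota\vec b\in\intpn{\psi}{M}$.

Lemma~\ref{lem:free} now gives $q\colon N\to M$ with $N\in\mathbf{SP}(\K)$ such that $p$ factors through $Uq$.
Since $p$ is a local retraction, so is $Uq$.
\end{proof}

\section{Elimination with local retracts}\label{sec:local}

By Theorem~\ref{thm:hsp}, an HSP class can fail to be definable only because of its guards.
We now determine when the guards can be removed.

\subsection{The criterion}

\begin{definition}
A model $M\in\B$ is \emph{$\rho$-trivial} if every judgment $\top\seq{\vec x^\rho}\psi$ is valid in $M$.
An $\bS$-model is \emph{trivial} if it is $\id_\bS$-trivial.
\end{definition}

Every implication and every guarded judgment is valid in a $\rho$-trivial model.

\begin{lemma}\label{lem:trivial}
An $\bS$-model is trivial if and only if it is a closed subobject of the terminal model.
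An $(\Omega,E)$-algebra is $\rho$-trivial if and only if its underlying $\bS$-model is trivial, and then it is a closed subobject of the terminal algebra.
\end{lemma}
\begin{proof}
Both conditions in the first assertion say that each sort has at most one element, each operation is total, and each relation holds everywhere.
If the underlying model of an algebra has these properties, then each $\ar(\omega)$ holds everywhere.
So each $\omega$ is total, and the algebra has the same properties.
The converse is clear.
\end{proof}

\begin{theorem}\label{thm:elimination}
For every theory morphism $\rho$, the following are equivalent:
\begin{enumerate}
\item\label{el:def}
Every HSP class in $\B$ is definable.
\item\label{el:colim}
Every HSP class in $\B$ is closed under $\lambda$-filtered colimits.
\item\label{el:chain}
For every $\lambda$-chain $(A_\alpha)_{\alpha<\lambda}$ of $\lambda$-presentable objects of $\A$ such that $\Colim_\alpha FA_\alpha$ is not $\rho$-trivial, there is a morphism $FA_{\alpha+1}\to FA_\alpha$ for some $\alpha$.
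\item\label{el:supp}
For every $M\in\B$ that is not $\rho$-trivial, there is $A\in\supp M$ with $\supp M\subseteq\supp FA$.
\end{enumerate}
\end{theorem}
\begin{proof}
{[\ref{el:def}$\implies$\ref{el:colim}]}
Validity of a sequent is preserved by $\lambda$-filtered colimits.

{[\ref{el:colim}$\implies$\ref{el:chain}]}
Suppose that $(A_\alpha)$ is a counterexample to \ref{el:chain}, and let $\sigma$ be a judgment that fails in $M:=\Colim_\alpha FA_\alpha$.
Put $\Gamma:=\{A_\alpha\mid\alpha<\lambda\}$, and let $\E$ be the HSP class defined by $(\Gamma\mid\sigma)$.
By adjointness $A_{\alpha+1}\notin\supp FA_\alpha$, so every $FA_\alpha$ lies in $\E$.
On the other hand $\Gamma\subseteq\supp M$, so $M\notin\E$.
As a $\lambda$-chain is $\lambda$-filtered, this contradicts \ref{el:colim}.

{[\ref{el:chain}$\implies$\ref{el:supp}]}
Suppose that $M$ is a counterexample to \ref{el:supp}.
Choose a Horn formula $\vec x^\rho.\psi$ and a morphism $g_0\colon B_0:=\repn{\vec x.\top}\to UM$ with $g_0[\vec x]\notin\intpn{\psi}{M}$.
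We recursively choose morphisms $g_\alpha\colon B_\alpha\to UM$ with $B_\alpha\in\A_\lambda$ for $\alpha<\lambda$, and put $A_\alpha:=\coprod_{\beta\le\alpha}B_\beta$.
At a limit ordinal we repeat $g_0$.
Given the data up to $\alpha$, the object $A_\alpha$ is $\lambda$-presentable and maps to $UM$.
By the assumption on $M$, we can therefore choose $g_{\alpha+1}$ with $B_{\alpha+1}\notin\supp FA_\alpha$.

The $A_\alpha$ form a $\lambda$-chain.
There is no morphism $FA_{\alpha+1}\to FA_\alpha$, since it would yield a morphism $B_{\alpha+1}\to A_{\alpha+1}\to UFA_\alpha$.
The $g_\alpha$ induce a homomorphism $\Colim_\alpha FA_\alpha\to M$ that sends the image of $[\vec x]$ to $g_0[\vec x]$.
Hence $\psi$ fails at the image of $[\vec x]$ in the colimit, which is thus not $\rho$-trivial.
This contradicts \ref{el:chain}.

{[\ref{el:supp}$\implies$\ref{el:def}]}
Let $\E$ be an HSP class, and let $M$ satisfy all judgments valid in $\E$.
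We have to prove $M\in\E$.
By Theorem~\ref{thm:hsp}, it suffices to show that $M$ satisfies each guarded judgment $(\Gamma\mid\phi^\rho\seq{\vec x^\rho}\psi)$ valid in $\E$.
We may assume that $M$ is not $\rho$-trivial and that $\Gamma\subseteq\supp M$.
Take $A=\repn{\vec y.\theta}$ as in \ref{el:supp}, with $\vec y$ disjoint from $\vec x$.

If $N\in\E$ and $\intpn{\vec y^\rho.\theta^\rho}{N}$ is nonempty, then there is a morphism $FA\to N$, and so
\[
\Gamma\subseteq\supp M\subseteq\supp FA\subseteq\supp N.
\]
It follows that the judgment $(\phi\wedge\theta)^\rho\seq{\vec x^\rho,\vec y^\rho}\psi$ is valid in $\E$, hence in $M$.
Since $A\in\supp M$, some tuple of $M$ satisfies $\theta^\rho$.
Therefore $\phi^\rho\seq{\vec x^\rho}\psi$ is valid in $M$.
\end{proof}

The class used for \ref{el:colim}$\implies$\ref{el:chain} follows the pattern of the counterexamples in \cite{ARV12,Kaw25}.
Letting $\rho$ range over all theory morphisms with a given domain, we obtain the exact form of \cite[Theorem 1.1]{Kaw25}.

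\begin{corollary}\label{cor:all_morphisms}
For a partial Horn theory $\bS$, the following are equivalent:
\begin{enumerate}
\item For every theory morphism $\rho\colon\bS\to\bT$, every HSP class in $\bT\PMod$ is definable.
\item Every $\lambda$-chain $(A_\alpha)$ of $\lambda$-presentable $\bS$-models admits a morphism $A_{\alpha+1}\to A_\alpha$ for some $\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (ii) implies Theorem~\ref{thm:elimination}\ref{el:chain} for every $\rho$.
Conversely, let $\bT$ be obtained from $\bS$ by adding a nullary relation symbol $R$ and no axioms.
Then $FX$ is $X$ with $R$ false.
So $F$ is fully faithful and no $FX$ is $\rho$-trivial, and Theorem~\ref{thm:elimination}\ref{el:chain} for this $\rho$ is (ii).
\end{proof}

For relative algebraic theories we get the following, whose finitary case is Theorem~\ref{thm:intro_main}\ref{main:local}.

\begin{corollary}\label{cor:relative}
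For a partial Horn theory $\bS$, the following are equivalent:
\begin{enumerate}
\item For every $\bS$-relative algebraic theory $(\Omega,E)$, every HSP class in $\Alg(\Omega,E)$ is definable.
\item The same holds for $\Omega=E=\varnothing$.
\item Every $\lambda$-chain $(A_\alpha)$ of $\lambda$-presentable $\bS$-models with nontrivial colimit admits a morphism $A_{\alpha+1}\to A_\alpha$ for some $\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii).
Theorem~\ref{thm:elimination} for $\id_\bS$ shows that (ii) and (iii) are equivalent.
Assume (ii), and let $M$ be an $(\Omega,E)$-algebra that is not $\rho$-trivial.
By Lemma~\ref{lem:trivial}, $UM$ is nontrivial.
By Theorem~\ref{thm:elimination}\ref{el:supp} for $\id_\bS$, there is $A\in\supp M$ to which every member of $\supp M$ maps.
Composing with the unit $A\to UFA$, we get $\supp M\subseteq\supp FA$.
Thus Theorem~\ref{thm:elimination}\ref{el:supp} holds for $\rho$.
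\end{proof}

\subsection{Examples}

In this subsection $\lambda=\aleph_0$.
ACC implies the chain conditions of both corollaries.
The first example shows that the converse fails.

\begin{example}[commutative algebras]\label{eg:fields}
Let $\bS$ be the equational theory of commutative unital algebras over a field $k$.
The only trivial model is the zero ring.
ACC never holds, as the chain $k\to k(t_1)\to k(t_1,t_2)\to\cdots$ shows.
We claim that \emph{the conditions of Corollaries~\ref{cor:all_morphisms} and~\ref{cor:relative} hold if and only if $k$ is algebraically closed}.

Let $k$ be algebraically closed, and let $(A_n)$ be a chain of finitely presentable algebras.
If $A_1\neq0$, the Nullstellensatz gives $A_1\to k\to A_0$.
If $A_1=0$, then $A_2=0$ maps to $A_1$.

If the algebraic closure $\bar k$ has infinite degree over $k$, take a strictly increasing chain of finite field extensions of $k$.
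Its colimit is nonzero, and no term maps to the preceding one, for reasons of dimension.

In the remaining case $k$ is real closed, by the Artin--Schreier theorem.
Put
\[
A_n:=k[x,y]/(x^{d_n}+y^{d_n}+1),\qquad d_n:=2^{n+1},
\]
and define $A_n\to A_{n+1}$ by $x\mapsto x^2$, $y\mapsto y^2$.
The colimit is nonzero since every $A_n$ is.
Over $\bar k$, the algebra $A_n$ defines a smooth irreducible curve $C_n$ of genus $(d_n-1)(d_n-2)/2$, and these genera increase strictly.
A homomorphism $A_{n+1}\to A_n$ would induce a morphism $C_n\to C_{n+1}$, which is constant by the Riemann--Hurwitz formula.
The images of $x$ and $y$ would then lie in $A_n\cap\bar k=k$, making $-1$ a sum of two squares in $k$.
This is impossible.
\end{example}

Theorem~\ref{thm:elimination} also applies to particular theories over a base for which Corollary~\ref{cor:relative} fails.

\begin{example}[many-sorted varieties]
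Let $\bT$ be an $S$-sorted equational theory and let $\rho$ be the inclusion of $(S,\varnothing,\varnothing)$.
Then closed subobjects are subalgebras, $U$-local retracts are homomorphic images, and judgments amount to equations in finitely many variables.
By Theorem~\ref{thm:elimination}\ref{el:supp}, Birkhoff's theorem holds for $\bT$-algebras in its original wording if and only if the following is true.
Every algebra with two distinct elements in some sort has finitely many nonempty sorts $s_1,\dots,s_n$ such that each of its nonempty sorts is the sort of a term in variables of sorts $s_1,\dots,s_n$.
Simplicial sets are an example with infinitely many sorts.
\end{example}

Triviality depends on the syntax, and no condition on the category $\A$ alone can replace Corollary~\ref{cor:relative}(iii).

\begin{example}
Let $\bS_1$ have no sorts, nullary relation symbols $R_n$ for $n\le\omega$, and axioms $R_m\vdash R_n$ for $n<m$.
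Let $\bS_2$ have sorts $s_n$ for $n\le\omega$, total unary operations $s_m\to s_n$ for $n<m$, and axioms saying that each sort has at most one element.
Both categories of models are equivalent to the ordinal $\omega+2$.
The chain $0\to1\to\cdots$ violates Corollary~\ref{cor:relative}(iii) for $\bS_1$, because $R_\omega$ is false in its colimit.
The condition holds for $\bS_2$, all of whose models are trivial.
\end{example}

\subsection{The chains that cannot be eliminated}

Let $\lambda=\aleph_0$ and let $\rho$ be arbitrary.
Even when elimination fails, only some of the filtered colimits are needed.

\begin{definition}
An infinite regular cardinal $\mu$ is \emph{$\rho$-critical} if there is a $\mu$-chain in $\B$ whose supports are not eventually constant and whose colimit is not $\rho$-trivial.
\end{definition}

\begin{theorem}\label{thm:critical}\quad
\begin{enumerate}
\item
A replete full subcategory of $\B$ is definable if and only if it is an HSP class closed under colimits of $\mu$-chains for every $\rho$-critical $\mu$.
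\item
For each $\rho$-critical $\mu$, there is an HSP class that is not definable but is closed under colimits of $\nu$-chains for every infinite regular $\nu\neq\mu$.
\item
Every $\rho$-critical cardinal is at most $|S|+|\Sigma|+\aleph_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)
A definable subcategory has the stated properties by Theorems~\ref{thm:known} and~\ref{thm:hsp}.
Conversely, let $\E$ have them.
Let $\mu$ be infinite, regular, and not $\rho$-critical, and let $M$ be the colimit of a $\mu$-chain $(M_\alpha)$ in $\E$.
We show that each guarded judgment $(\Gamma\mid\sigma)$ valid in $\E$ is valid in $M$, so that $M\in\E$ by Theorem~\ref{thm:hsp}.
We may assume that $M$ is not $\rho$-trivial and $\Gamma\subseteq\supp M$.
Then $\supp M_\alpha=\supp M$ for all large $\alpha$.
So $\sigma$ is valid in those $M_\alpha$, and hence in $M$.

Thus $\E$ is closed under colimits of chains of every infinite regular length and, by passing to cofinal subchains, of every nonzero length.
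This implies closure under filtered colimits \cite[1.5 and 1.7]{AR94}, and Theorem~\ref{thm:known} applies.

(ii)
Let $(M_\alpha)_{\alpha<\mu}$ witness that $\mu$ is $\rho$-critical, and let $\sigma$ be a judgment that fails in its colimit $M$.
Put $I_\alpha:=\supp M_\alpha$ and $I:=\supp M$, so that $I_\alpha\subsetneq I$ for all $\alpha$.
Let $\E$ consist of those $N$ such that $\sigma$ is valid in $N$ or $I\cap\supp N\subseteq I_\alpha$ for some $\alpha$.
It is defined by the guarded judgments $(\Gamma\mid\sigma)$, where $\Gamma$ ranges over the subsets of $I$ contained in no $I_\alpha$.
Hence it is an HSP class.
It contains every $M_\alpha$ but not $M$, so it is not definable.

Let $N$ be the colimit of a $\nu$-chain $(N_\beta)$ in $\E$, with $\nu\neq\mu$ infinite and regular.
If $\sigma$ is valid in cofinally many $N_\beta$, it is valid in $N$.
Otherwise, for all large $\beta$ there is a least $\alpha(\beta)$ with $I\cap\supp N_\beta\subseteq I_{\alpha(\beta)}$.
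The function $\beta\mapsto\alpha(\beta)$ is nondecreasing.
Since $\mu$ and $\nu$ are distinct regular cardinals, it is bounded by some $\alpha<\mu$.
Then $I\cap\supp N\subseteq I_\alpha$.
In both cases $N\in\E$.

(iii)
An increasing $\mu$-chain of subsets of $\A_{\aleph_0}$ that is not eventually constant has $\mu$ strict steps, by regularity.
Hence $\mu\le|\A_{\aleph_0}|\le|S|+|\Sigma|+\aleph_0$.
\end{proof}

\begin{corollary}
Suppose that $S$ and $\Sigma$ are countable, and let $(\Omega,E)$ be a finitary $\bS$-relative algebraic theory of any size.
A replete full subcategory of $\Alg(\Omega,E)$ is definable if and only if it is closed under products, closed subobjects, $U$-local retracts, and colimits of $\omega$-chains.
\end{corollary}

The bound in Theorem~\ref{thm:critical}(iii) cannot be lowered.
For the identity of $(S,\varnothing,\varnothing)$, every infinite regular $\mu\le|S|$ is critical: choose $\mu$ distinct sorts, and let $M_\alpha$ have two elements in each of the first $\alpha$ of them and no other elements.

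\section{Elimination with retracts}\label{sec:split}

We now keep the $U$-retracts of Theorem~\ref{thm:intro_known} and ask when every RSP class is definable.

\subsection{Strict Mittag-Leffler models}

\begin{definition}
An $\bS$-model $X$ is \emph{strict Mittag-Leffler} if for every tuple $\vec a$ of $X$ there are a $\lambda$-presentable $\bS$-model $B$ and morphisms $w\colon X\to B$ and $v\colon B\to X$ such that $vw\vec a=\vec a$.
\end{definition}

For modules and $\lambda=\aleph_0$, this is the notion of Raynaud and Gruson \cite{RG71}.

\begin{theorem}\label{thm:ml}
For a partial Horn theory $\bS$, the following are equivalent:
\begin{enumerate}
\item For every $\bS$-relative algebraic theory $(\Omega,E)$, every RSP class in $\Alg(\Omega,E)$ is definable.
\item Every nontrivial $\bS$-model is strict Mittag-Leffler.
\end{enumerate}
\end{theorem}
\begin{proof}
{[(ii)$\implies$(i)]}
Let $\E$ be an RSP class, and let $M$ satisfy all judgments valid in $\E$.
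We show $M\in\E$.
If $X:=UM$ is trivial, then $M$ is a closed subobject of the empty product by Lemma~\ref{lem:trivial}, and we are done.
So we may assume that $X$ is strict Mittag-Leffler.

Let $(X,\vec a,\psi)$ be an implication valid in $\E$, and take $B$, $w$, and $v$ for $\vec a$.
Precomposition with $w$ shows that $(B,w\vec a,\psi)$ is valid in $\E$.
By Lemma~\ref{lem:implication}\ref{imp:judg}, it is equivalent to a judgment, so it is valid in $M$.
Evaluating it at $v$ gives $\vec a=vw\vec a\in\intpn{\psi}{M}$.
Thus Lemma~\ref{lem:free} applies to $p=\id_X$ and exhibits $M$ as a $U$-retract of a member of $\mathbf{SP}(\E)=\E$.

{[(i)$\implies$(ii)]}
Let $X$ be nontrivial.
Write it as a $\lambda$-filtered colimit of $\lambda$-presentable models $B_I$, with coprojections $v_I\colon B_I\to X$.

Suppose first that each sort of $X$ has at most one element.
Choose a Horn formula $\chi$ over $\Sigma$ that fails at a tuple $\vec a$ of $X$.
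The implication $(X,\vec a,\chi)$ defines an RSP class in $\Alg(\varnothing,\varnothing)=\A$ that does not contain $X$.
By (i), this class is closed under $\lambda$-filtered colimits, so it omits some $B_I$.
In particular, there is a morphism $w\colon X\to B_I$.
Since $\id_X$ is the only endomorphism of $X$, we have $v_Iw=\id_X$, and $X$ is strict Mittag-Leffler.

Suppose now that some sort $s$ of $X$ has two distinct elements, and let $\vec a$ be a tuple of $X$.
Enlarging $\vec a$, we may assume that its entries $a_0$ and $a_1$ are distinct and of sort $s$.
Passing to a coslice of the index category, we may also assume that there are compatible tuples $\vec b_I$ of $B_I$ with $v_I\vec b_I=\vec a$.
Let $\Omega$ consist of one operator $\omega$ of type $s$ and arity $\vec x.\top$, where $\vec x$ has the sorts of $\vec a$.
Let $\psi$ be the formula $\omega(\vec x)=x_0$, and let $\E\subseteq\Alg(\Omega,\varnothing)$ be the RSP class defined by $(X,\vec a,\psi)$.

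By (i), $\E=\Alg(\Omega,E')$ for some $E'$.
Hence the forgetful functor $\E\to\A$ has a left adjoint $F'$, with unit $\eta$.
As $F'X\in\E$, the formula $\psi$ holds at $\eta\vec a$ in $F'X=\Colim_IF'B_I$.
By Theorem~\ref{thm:facts} applied to $\E$, it holds at $\eta\vec b_I$ in $F'B_I$ for some $I$.
Write $B$, $\vec b$, and $v$ for $B_I$, $\vec b_I$, and $v_I$.

Define an $\Omega$-algebra $\bB$ with underlying model $B$ by
\[
\omega(\vec c):=
\begin{cases}
c_0 & \text{if $\vec c=w\vec a$ for some morphism $w\colon X\to B$,}\\
c_1 & \text{otherwise.}
\end{cases}
\]
By construction $\bB\in\E$.
The counit $F'B\to\bB$ sends $\eta\vec b$ to $\vec b$, so $\omega(\vec b)=b_0$ in $\bB$.
But $b_0\neq b_1$, because $vb_0=a_0\neq a_1=vb_1$.
Therefore $\vec b=w\vec a$ for some $w\colon X\to B$, and $vw\vec a=\vec a$.
\end{proof}

\subsection{Reduction to finitely presentable models}

For the rest of the paper, $\lambda=\aleph_0$.
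Condition (ii) of Theorem~\ref{thm:ml} concerns a proper class of models.
We show that it is equivalent to the following condition on finitely presentable ones.
\begin{quote}
(C)\quad Every chain $A_0\to A_1\to\cdots$ of finitely presentable $\bS$-models with nontrivial colimit admits, for some $n$, a morphism $A_{n+1}\to A_n$ that commutes with the morphisms from $A_0$.
\end{quote}

A \emph{pp-formula} is a formula $\exists\vec y\,\theta(\vec x,\vec y)$, where $\theta$ is a Horn formula over $\Sigma$.
Up to equivalence, pp-formulas are closed under finite conjunctions and existential quantification, and homomorphisms preserve them.
One formula \emph{entails} another in the same context if it implies the other at every tuple of every $\bS$-model.

\begin{lemma}\label{lem:dcc}
Assume (C).
Let $\Pi$ be a set of pp-formulas and $\chi$ a Horn formula, all in the same finite context $\vec x$.
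If no finite conjunction of members of $\Pi$ entails $\chi$, then some finite conjunction of members of $\Pi$ entails every member of $\Pi$.
\end{lemma}
\begin{proof}
Otherwise we can choose $\pi_0,\pi_1,\ldots\in\Pi$ such that $\bigwedge_{k<n}\pi_k$ does not entail $\pi_n$ for any $n$.
Write $\pi_n=\exists\vec y_n\,\theta_n$ with pairwise disjoint $\vec y_n$, and put
\[
A_n:=\Bigl\langle(\vec x,\vec y_0,\dots,\vec y_{n-1}).\bigwedge_{k<n}\theta_k\Bigr\rangle.
\]
These models form a chain, starting at $A_0=\repn{\vec x.\top}$, whose morphisms preserve $[\vec x]$.
By the universal property of $A_n$, a pp-formula holds at $[\vec x]$ in $A_n$ if and only if it is entailed by $\bigwedge_{k<n}\pi_k$.
So $\chi$ fails at $[\vec x]$ in every $A_n$, and hence in the colimit, which is therefore nontrivial.
By (C), some morphism $A_{n+1}\to A_n$ preserves $[\vec x]$.
Since $\pi_n$ holds at $[\vec x]$ in $A_{n+1}$, it holds there in $A_n$.
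This contradicts the choice of $\pi_n$.
\end{proof}

The next lemma is a form of equational compactness.
It rests on the fact that the elements of a finitely presentable model are values of terms at a single finite tuple, so that parameters can be absorbed into a fixed context.

\begin{lemma}\label{lem:compact}
Assume (C).
Let $B$ be a nontrivial finitely presentable $\bS$-model and let $s$ be a sort.
Let $\mathcal D$ be a nonempty family of subsets of $B_s$, each defined by a pp-formula with parameters in $B$.
If $\mathcal D$ has the finite intersection property, then $\bigcap\mathcal D\neq\varnothing$.
\end{lemma}
\begin{proof}
Choose a finite tuple $\vec b$ such that every element of $B$ is the value of a term at $\vec b$.
Enlarging it, we may assume that some Horn formula $\chi(\vec x)$ fails at $\vec b$.
Substituting terms for the parameters, we write each $D\in\mathcal D$ as the set of those $d$ for which a pp-formula $\pi_D(\vec x,z)$ holds at $(\vec b,d)$.
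Every finite conjunction of the $\pi_D$ holds at some $(\vec b,d)$, and so does not entail $\chi$ in the context $(\vec x,z)$.
By Lemma~\ref{lem:dcc}, one such conjunction entails all $\pi_D$.
Any $d$ for which it holds at $(\vec b,d)$ belongs to $\bigcap\mathcal D$.
\end{proof}

Together with Theorem~\ref{thm:ml}, the following proves Theorem~\ref{thm:intro_main}\ref{main:split}.
Its proof combines two classical ideas: finite generation of pp-types, familiar from Mittag-Leffler modules (see \cite[Section 3]{Pre21}), and the element-by-element construction of homomorphisms into an equationally compact algebra \cite{Weg66}.

\begin{theorem}\label{thm:ml_chain}
For a finitary partial Horn theory $\bS$, the following are equivalent:
\begin{enumerate}
\item Every nontrivial $\bS$-model is strict Mittag-Leffler.
\item Condition (C) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
{[(i)$\implies$(ii)]}
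Let $(A_n)$ be a chain as in (C), with colimit $X$ and coprojections $\kappa_n$.
We may assume $A_0=\repn{\vec x.\phi}$.
Let $\vec a_n$ and $\vec a$ be the images of $[\vec x]$ in $A_n$ and in $X$.
Take $w\colon X\to B$ and $v\colon B\to X$ with $B$ finitely presentable and $vw\vec a=\vec a$.
Then $v=\kappa_nv'$ for some $n$ and some $v'\colon B\to A_n$.
The tuples $v'w\vec a$ and $\vec a_n$ have the same image in $X$, so after increasing $n$ we may assume that they are equal.
Now $v'w\kappa_{n+1}\colon A_{n+1}\to A_n$ sends $\vec a_{n+1}$ to $\vec a_n$, which means that it commutes with the morphisms from $A_0$.

{[(ii)$\implies$(i)]}
Let $X$ be nontrivial and let $\vec a$ be a finite tuple of $X$.
Enlarging $\vec a$, we may assume that some Horn formula $\chi(\vec x)$ fails at it.
Let $\Pi$ be the set of all pp-formulas that hold at $\vec a$.
No finite conjunction of its members entails $\chi$.
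By Lemma~\ref{lem:dcc}, some member $\exists\vec y\,\theta$ of $\Pi$ entails all members of $\Pi$.
Put $B:=\repn{(\vec x,\vec y).\theta}$ and $\vec b:=[\vec x]$.
Witnesses for $\exists\vec y\,\theta$ in $X$ give a morphism $v\colon B\to X$ with $v\vec b=\vec a$.
In particular $\chi$ fails at $\vec b$, so $B$ is nontrivial.
It remains to construct $w\colon X\to B$ with $w\vec a=\vec b$.

Call a sort-preserving partial map $h$ from $X$ to $B$ \emph{admissible} if every pp-formula that holds at a tuple $\vec c$ from its domain also holds at $h\vec c$.
Every member of $\Pi$ holds at $\vec b$, including the equations $x_i=x_j$ true of $\vec a$.
So $\vec a\mapsto\vec b$ is a well-defined admissible partial map.
Since formulas have finitely many variables, Zorn's lemma gives a maximal admissible extension $w$ of it.

Suppose that $e\in X_s$ is outside the domain of $w$.
Let $\mathcal D$ be the family of the sets
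\[
\{d\in B_s\mid\pi\text{ holds at }(w\vec c,d)\},
\]
where $\vec c$ is a tuple from the domain of $w$ and $\pi$ is a pp-formula that holds at $(\vec c,e)$ in $X$.
It is nonempty, as we may take $\pi=\top$.
Given finitely many such pairs $(\pi_i,\vec c_i)$, the pp-formula $\exists z\bigwedge_i\pi_i(\vec x_i,z)$ holds at the concatenation of the $\vec c_i$, and hence at its image under $w$.
Thus $\mathcal D$ has the finite intersection property.
By Lemma~\ref{lem:compact}, there is $d\in\bigcap\mathcal D$.
Extending $w$ by $e\mapsto d$ gives an admissible partial map, contrary to maximality.

Hence $w$ is total.
It preserves atomic formulas, so it is a homomorphism, and $vw\vec a=v\vec b=\vec a$.
\end{proof}

\subsection{Examples}

\begin{example}[sets and Boolean algebras]
If $S$ is finite, every finite tuple of an $S$-sorted set lies in a finite retract.
In a nontrivial Boolean algebra, every finite tuple generates a finite subalgebra.
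This subalgebra is a retract, as one sees by choosing, for each of its atoms, an ultrafilter containing that atom.
So over both bases, Theorem~\ref{thm:intro_known} remains true when filtered colimits are deleted and nothing else is changed.
\end{example}

\begin{example}[modules]
A ring $R$ is \emph{left pure semisimple} if every left $R$-module is a direct summand of a direct sum of finitely presentable modules.
Such summands are clearly strict Mittag-Leffler.
Conversely, strict Mittag-Leffler modules are Mittag-Leffler \cite{RG71}, and a ring all of whose left modules are Mittag-Leffler is left pure semisimple \cite{AF89}.
Hence filtered colimits can be deleted from Theorem~\ref{thm:intro_known} over left $R$-modules if and only if $R$ is left pure semisimple.
With local retracts they can be deleted for every $R$, because of the zero morphisms.
\end{example}

\begin{example}[posets]
Order $\bZ$ as a fence, by $i<i\pm1$ for even $i$, and give $i$ the color $i\bmod4$.
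For each color $c$, adjoin four elements $l_c,l'_c,u_c,u'_c$ with $l_c,l'_c<i<u_c,u'_c$ for all $i$ of color $c$.
Let $X$ be the resulting poset.
Each integer is minimal or maximal in the fence.
It follows that the elements above both $l_c,l'_c$ and below both $u_c,u'_c$ are exactly the integers of color $c$.

An endomorphism of $X$ that fixes the sixteen new elements therefore preserves $\bZ$ and its coloring.
If $i$ has color $c$, then $i+1$ is the only integer of color $c+1$ comparable with $i$.
So the endomorphism is a translation on $\bZ$, and it cannot factor through a finite poset.
Thus $X$ is not strict Mittag-Leffler.
Although posets satisfy ACC, filtered colimits cannot be deleted from Theorem~\ref{thm:intro_known} over posets without passing to local retracts.
\end{example}

\begin{example}[commutative algebras]
Let $k$ be any field, and let $p_1,p_2,\dots$ be distinct monic irreducible polynomials in $k[x]$.
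The chain $A_n:=k[x,(p_1\cdots p_n)^{-1}]$ violates (C), since $p_{n+1}$ is not invertible in $A_n$.
So local retracts cannot be replaced by retracts in Example~\ref{eg:fields}, even when $k$ is algebraically closed.
\end{example}

\begin{thebibliography}{ARV12}

\bibitem[AR94]{AR94}
J. Ad\'amek and J. Rosick\'y,
\emph{Locally Presentable and Accessible Categories},
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[AR04]{AR04}
J. Ad\'amek and J. Rosick\'y,
On pure quotients and pure subobjects,
\emph{Czechoslovak Math. J.} 54 (2004), 623--636.

\bibitem[ARV12]{ARV12}
J. Ad\'amek, J. Rosick\'y, and E. M. Vitale,
Birkhoff's variety theorem in many sorts,
\emph{Algebra Universalis} 68 (2012), 39--42.

\bibitem[AF89]{AF89}
G. Azumaya and A. Facchini,
Rings of pure global dimension zero and Mittag-Leffler modules,
\emph{J. Pure Appl. Algebra} 62 (1989), 109--122.

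\bibitem[BH76]{BH76}
B. Banaschewski and H. Herrlich,
Subcategories defined by implications,
\emph{Houston J. Math.} 2 (1976), 149--171.

\bibitem[Bir35]{Bir35}
G. Birkhoff,
On the structure of abstract algebras,
\emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem[Kaw23]{Kaw23}
Y. Kawase,
Birkhoff's variety theorem for relative algebraic theories,
arXiv:2304.04382.

\bibitem[Kaw24]{Kaw24}
Y. Kawase,
Relativized universal algebra via partial Horn logic,
arXiv:2403.19661.

\bibitem[Kaw25]{Kaw25}
Y. Kawase,
Filtered colimit elimination from Birkhoff's variety theorem,
\emph{J. Pure Appl. Algebra} 229 (2025); arXiv:2309.05304.

\bibitem[MU19]{MU19}
S. Milius and H. Urbat,
Equational axiomatization of algebras with structure,
in \emph{FoSSaCS 2019}; arXiv:1812.02016.

\bibitem[PV07]{PV07}
E. Palmgren and S. J. Vickers,
Partial Horn logic and cartesian categories,
\emph{Ann. Pure Appl. Logic} 145 (2007), 314--353.

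\bibitem[Pre21]{Pre21}
M. Prest,
Strictly atomic modules in definable categories,
arXiv:2109.13750.

\bibitem[RG71]{RG71}
M. Raynaud and L. Gruson,
Crit\`eres de platitude et de projectivit\'e,
\emph{Invent. Math.} 13 (1971), 1--89.

\bibitem[RT23]{RT23}
J. Rosick\'y and G. Tendas,
Towards enriched universal algebra,
arXiv:2310.11972.

\bibitem[Weg66]{Weg66}
B. W\k{e}glorz,
Equationally compact algebras (I),
\emph{Fund. Math.} 59 (1966), 289--298.

\end{thebibliography}

\end{document}
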